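\documentclass[10pt]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setenumerate{label={\normalfont (\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Maximal words avoiding a pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Currie conjectured that every word avoiding a pattern is a factor of a maximal word avoiding that pattern. We show that this is false over every alphabet with at least two letters. For an explicit pattern $p$ on $21$ variables, we construct a word all of whose $p$-free extensions lie in a single bi-infinite $p$-free word. For the same fixed pattern, it is undecidable whether a given word is a factor of a maximal $p$-free word, and the extendability and transition problems of Restivo and Salemi are undecidable as well.
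\end{abstract}

\section{Preliminaries}

For $k\geq 2$, let $A_k=\{0,1,\dots,k-1\}$. The empty word is denoted by $\varepsilon$, and the reversal of a word $u$ by $\widetilde{u}$. The reversal of a right-infinite word is left-infinite. An \emph{$i$th power} is a word $u^i$ with $u\neq\varepsilon$, and a word is \emph{cube-free} if none of its factors is a third power.

A \emph{pattern} is a nonempty word whose letters are called \emph{variables}. A finite or infinite word $w$ \emph{encounters} the pattern $p$ if $h(p)$ is a factor of $w$ for some nonerasing morphism $h$. Otherwise $w$ \emph{avoids} $p$, or is \emph{$p$-free}.

Let $w$ be a finite $p$-free word over $A_k$. We call $w$ \emph{maximal} if both $\ell w$ and $w\ell$ encounter $p$ for every $\ell\in A_k$. We call $w$ \emph{weakly maximal} if $\ell w\ell'$ encounters $p$ for all $\ell,\ell'\in A_k$. For example, $010$ is a maximal $xx$-free word over $A_2$. Every maximal word is weakly maximal. Both notions are in use, and our results cover both.

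A \emph{sextuple} is a list $E=(E_1,\dots,E_6)$ of nonempty words. An \emph{instance} of $E$ is a word of the form
\[
E[X,Y]=E_1\,X\,E_2\,Y\,E_3\,X\,E_4\,Y\,E_5\,X\,E_6,
\]
where $X$ and $Y$ are nonempty. We say that $E$ \emph{occurs} in a word if some instance of $E$ is a factor of that word.

Finally, let $\mathbf{m}=m_0m_1m_2\cdots$ be the Thue--Morse word, defined by $m_0=0$ and $m_j=(m_{\lfloor j/2\rfloor}+j)\bmod 2$. We use Thue's theorem that $\mathbf{m}$ is overlap-free: a factor of $\mathbf{m}$ with period $i$ has length at most $2i$ (see \cite{Lothaire}). In particular, $\mathbf{m}$ is cube-free and not ultimately periodic. By the theorem of Morse and Hedlund \cite{MH}, it therefore has at least $i+1$ factors of each length $i$.

\section{Introduction}

Bean, Ehrenfeucht, and McNulty \cite{BEM} proved in 1979 that every word avoiding the pattern $x^i$ over a finite alphabet is a factor of a maximal such word. At the conference WORDS 2003, Currie \cite{Currie2005} conjectured that the same holds for every pattern and every alphabet. This is Conjecture 1.1.03.12 in N\'eraud's collection of open problems \cite{Neraud}, where it is worded in terms of weakly maximal words.

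A related group of problems is due to Restivo and Salemi \cite{RS}. Their \emph{extendability problem} asks for an algorithm deciding whether a given word has arbitrarily long repetition-free extensions to the right, to the left, or on both sides. Their \emph{transition problem} asks for an algorithm deciding, given $u$ and $v$, whether some word $uXv$ is repetition-free. Positive solutions are known for a number of power-free languages; see \cite{Currie1995,PS,Rukavicka}. In the other direction, Ochem \cite{Ochem} recently proved that it is undecidable whether a given pattern is avoided by some infinite binary word. Hence extendability is undecidable when the pattern is part of the input. That result does not address Currie's conjecture, or the problems of Restivo and Salemi for a fixed pattern.

Here, we settle these questions with one pattern. Let
\[
r=a\,z^4\,b\,z^4\,c\,z^4\,d\,z^4\,e\,z^4\,fa\,z^4\;s\;z^{16}\;t\;axbycxdyexf,
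\]
and let $r'$ be obtained from $r$ by replacing each variable other than $z$ with a new, primed variable. For the rest of the article, let
\[
p=\widetilde{r'}\,z^4\,r.
\]
This pattern has $21$ variables and length $124$.

\begin{theorem}\label{Main}
For every $k\geq 2$, there are a bi-infinite word $\mathbf{w}$ over $A_k$ and a finite factor $w$ of $\mathbf{w}$ with the following property. A finite word over $A_k$ containing $w$ avoids $p$ if and only if it is a factor of $\mathbf{w}$. In particular, $w$ avoids $p$, but $w$ is not a factor of any maximal or weakly maximal $p$-free word over $A_k$.
\end{theorem}

\begin{theorem}\label{Undecidable}
Fix $k\geq 2$. The following hold for $p$-free words $u,v\in A_k^*$ given as input.
\begin{enumerate}
\item Deciding whether $u$ is a factor of a maximal $p$-free word is $\Sigma^0_1$-complete. The same is true for weakly maximal words.
\item Deciding whether $u$ has arbitrarily long $p$-free extensions to the right is $\Pi^0_1$-complete. The same is true for extensions to the left, and for extensions by equally many letters on both sides.
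\item Deciding whether $uXv$ avoids $p$ for some $X\in A_k^*$ is $\Sigma^0_1$-complete.
\end{enumerate}
\end{theorem}

The word $w$ carries a table of sextuples, and the middle of $p$ selects one row of the table. The two ends of $p$ then forbid the selected sextuple from occurring outside the table. We choose the sextuples so that the only way to extend $w$ is to write out the computation of a machine. It is essential that a wrong letter completes an instance of $p$ at once, since an error detected later would leave a dead end.

Using patterns to detect errors in an encoded computation is an idea from the theory of pattern languages; see Jiang, Salomaa, Salomaa, and Yu \cite{JSSY}, and Bremer and Freydenberger \cite{BF}. Ochem's proof \cite{Ochem} also passes through forbidden configurations with constants and a synchronizing binary code. We do not use any results from these papers.

In Section~\ref{Predict}, we show that finitely many sextuples predict each letter of a computation. We transfer these predictions to the alphabet $A_k$ in Section~\ref{Code}. Theorem~\ref{Main} is proven in Section~\ref{Table}, and Theorem~\ref{Undecidable} in Section~\ref{Decision}.

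\section{Predicting the history of a computation}\label{Predict}

We work with machines that rewrite only the two ends of a word.

\begin{definition}
A \emph{machine} consists of a finite set of states $Q$, partitioned as $Q_0\cup Q_1\cup\{H\}$, a finite tape alphabet $\Delta$, and a map $\delta$. For each state $q\neq H$ and letters $\alpha,\beta\in\Delta$, the value $\delta(q,\alpha,\beta)$ is a triple $(q',\lambda,\rho)$, where $q'\in Q$ and $\lambda,\rho\in\Delta^*$ have length at most $2$. It prescribes the step
\[
(q,\alpha V\beta)\longrightarrow(q',\lambda V\rho)
\]
for every $V\in\Delta^*$. We require that $q'\in Q_{1-i}\cup\{H\}$ whenever $q\in Q_i$. The machine halts on reaching $H$.
\end{definition}

Fix a $\Sigma^0_1$-complete set $K$ of natural numbers.

\begin{lemma}\label{Machine}
There are a machine and a computable map taking each natural number $n$ to a configuration $(q_0,S_0)$, such that the run $(q_0,S_0),(q_1,S_1),\dots$ has the following properties.
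\begin{enumerate}
\item It halts if and only if $n\in K$, and none of $q_0,q_1,q_2$ is $H$.
\item Its configurations are pairwise distinct.
\item Every $S_i$ is cube-free and has length at least $19$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a deterministic Turing machine with one right-infinite tape that halts exactly on the inputs $n\in K$. We simulate it on a finite circular tape, made of cells numbered $0,\dots,N-1$ and one further cell holding a marker $\#$. Each numbered cell has three tracks. The first holds the simulated tape and head, and the second is used for scratch work. The third track of cell $j$ holds $m_j$ and is never altered. Initially $N$ is at least $19$ and large enough to accommodate the input.

Before each simulated step, the simulator inserts a new cell, numbered $N$, just before $\#$. To fill its third track, the simulator marks cells alternately from the two ends. This finds the cell $\lfloor N/2\rfloor$ and the parity of $N$, which determine $m_N$. The procedure takes more than three steps. We use a single halting state, and we keep two copies of every other state so as to alternate between $Q_0$ and $Q_1$.

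Record the circular tape as a word by reading it from the scanned cell. Writing $\gamma$ and moving right, writing $\gamma$ and moving left, and inserting a cell $\gamma$ while scanning $\#$ then take the forms
\[
\alpha V\beta\to V\beta\gamma,\qquad
\alpha V\beta\to\beta\gamma V,\qquad
\#V\beta\to\#V\beta\gamma,
\]
respectively. So the simulator is a machine in our sense, and (a) holds.

A repeated configuration would make the run infinite and ultimately periodic. But the tape grows without bound in an infinite run, so (b) holds. Finally, $S_i=U\#U'$, where the third tracks of $U$ and $U'$ are factors of $\mathbf{m}$. Thus $U$ and $U'$ are cube-free. Since $\#$ appears only once, so is $S_i$.
\end{proof}

Fix this machine, and let $\Gamma=Q\cup\Delta\cup\{\sigma\}$, a disjoint union in which $\sigma$ is a new letter. The \emph{history} of the run on input $n$ is the word
\[
T=\sigma\;q_0\sigma S_0\;q_1\sigma S_1\;q_2\sigma S_2\cdots
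\]
over $\Gamma$. If the run halts, then $T$ is finite, and we end it with the letter $H$. In this case we say that the symbol following $T$ is $\bot$, where $\bot\notin\Gamma$. Let $T_0$ be the prefix of $T$ that ends with $S_2$.

\begin{lemma}\label{Once}
A factor of $T$ containing at least two state letters appears only once in $T$. Moreover, $T$ is cube-free.
\end{lemma}

\begin{proof}
Such a factor contains some $q_i\sigma S_iq_{i+1}$, which determines $i$ by Lemma~\ref{Machine}(b). Now suppose that $u^3$ is a factor of $T$, with $u\neq\varepsilon$. Since $u^2$ appears twice, $u$ contains no state letter. So $u^3$ lies in some $\sigma S_i$, contradicting Lemma~\ref{Machine}(c).
\end{proof}

Let $q\neq H$, and let $\lambda,\rho\in\Delta^*$ both have length $\nu$. The first $\nu$ steps from $(q,\lambda V\rho)$ do not inspect $V$. As far as they exist, we write the resulting configurations as
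\[
(q',\lambda'V\rho'),\quad(q'',\lambda''V\rho''),\quad(q''',\lambda'''V\rho'''),\quad\dots,
\]
where the primed symbols depend only on $q$, $\lambda$, and $\rho$. Each step changes the length of each of the two outer words by at most $1$.

\begin{definition}
A \emph{rule} consists of a sextuple $E$ over $\Gamma$ and a \emph{prediction} $g\in\Gamma\cup\{\bot\}$. There are two kinds. In both, $(q,\lambda,\rho)$ ranges over the triples of the stated size for which none of $q,q',q''$ is $H$.
\begin{itemize}
\item \emph{Copy rules} have $|\lambda|=|\rho|=2$. For any $\alpha,\beta\in\Delta$, we take
\[
E=(q\sigma\lambda,\ \alpha\beta,\ \rho q'\sigma\lambda',\ \alpha\beta,\ \rho'q''\sigma\lambda'',\ \alpha),\qquad g=\beta.
\]
\item \emph{End rules} have $|\lambda|=|\rho|=9$. Let $F=\rho''q'''\sigma\lambda'''$ if $q'''\neq H$, and let $F=\rho''H\bot$ otherwise. For any prefix $F_1g$ of $F$ with $F_1\neq\varepsilon$, we take
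\[
E=(q\sigma\lambda,\ \rho q',\ \lambda',\ \rho'q'',\ \lambda'',\ F_1)
\]
with prediction $g$.
\end{itemize}
We keep only the rules for which $E_1,\dots,E_5$ and $E_6g$ are cube-free. The set of rules is finite and does not depend on $n$.
\end{definition}

\begin{lemma}\label{Rules}\
\begin{enumerate}
\item If $(E,g)$ is a rule, then every appearance of an instance of $E$ in $T$ is followed by $g$.
\item Every finite prefix of $T$ of length at least $|T_0|$ ends with an instance of the sextuple of some rule.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), consider an appearance of $E[X,Y]$ in $T$. Along $T$, the state letters other than $H$ alternate between $Q_0$ and $Q_1$. Hence an even number of state letters lie between the displayed letters $q$ and $q'$, and the same is true for $q'$ and $q''$.

\begin{description}
\item[Case 1: $(E,g)$ is a copy rule.]
With $V=X\alpha\beta Y$, we have
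\[
E[X,Y]=q\sigma\lambda V\rho\;q'\sigma\lambda'V\rho'\;q''\sigma\lambda''X\alpha.
\]
The word $V$ has an even number of state letters and appears twice, so it has none by Lemma~\ref{Once}. Thus $(q,\lambda V\rho)$ is a configuration of the run. The configuration two steps later is $(q'',\lambda''V\rho'')$, so the next letter is $\beta$.

\item[Case 2: $(E,g)$ is an end rule.]
We have
\[
E[X,Y]=q\sigma\lambda X\rho\;q'Y\lambda'X\rho'\;q''Y\lambda''XF_1.
\]
By the same argument, first $X$ and then $Y$ contains no state letter. Thus $(q,\lambda X\rho)$ is a configuration of the run, and $T$ continues after it with
\[
q'\sigma\lambda'X\rho'\;q''\sigma\lambda''XF.
\]
Comparing the words between $q'$ and $q''$ gives $Y=\sigma$. So the next symbol is $g$.
\end{description}

For (b), let $i\geq 2$ with $q_i\neq H$. First write $S_{i-2}=\lambda V\rho$ with $|\lambda|=|\rho|=2$, so that $S_i=\lambda''V\rho''$ with $|\lambda''|,|\rho''|\leq 4$. Each factorization $V=X\alpha\beta Y$ with $X,Y\neq\varepsilon$ gives an instance of a copy rule ending just before the corresponding letter $\beta$ of $S_i$. This accounts for every letter of $S_i$, except possibly the first six and the last five.

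Next write $S_{i-2}=\lambda X\rho$ with $|\lambda|=|\rho|=9$. Here $X\neq\varepsilon$ by Lemma~\ref{Machine}(c), and we have $|\rho''|\geq 7$ and $|\lambda'''|\geq 6$. The instances $E[X,\sigma]$ of end rules account for the last six letters of $S_i$ and for $q_{i+1}$. They also account for $\bot$ if $q_{i+1}=H$, and otherwise for the following $\sigma$ and the first six letters of $S_{i+1}$.

So every symbol after $T_0$ is accounted for. None of the rules used here was discarded, since $T$ is cube-free.
\end{proof}

\section{Forbidden sextuples over $A_k$}\label{Code}

Every factor of $\mathbf{m}$ of length $i$ lies in a factor that begins and ends with $0$ and has one of the lengths $i,\dots,i+4$. Each of these longer words contains at most five factors of length $i$. So for one of the five lengths, at least $(i+1)/25$ factors of $\mathbf{m}$ begin and end with $0$. Taking $i$ large, we may choose distinct factors $M_g$ of $\mathbf{m}$, for $g\in\Gamma$, that have a common length and that begin and end with $0$. Define the injective uniform morphism $\varphi\colon\Gamma^*\to\{0,1\}^*$ by
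\[
\varphi(g)=111\,M_g\,1.
\]
The words $\varphi(g)$ are called \emph{blocks}.

\begin{lemma}\label{Blocks}
Let $U$ be a finite or right-infinite word over $\Gamma$.
\begin{enumerate}
\item The word $\varphi(U)$ contains neither $000$ nor $11111$, and $1110$ appears in it exactly at the beginnings of the blocks.
\item If $U$ is cube-free, then $\varphi(U)$ contains no fifth power.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because each $M_g$ is cube-free and begins and ends with $0$.

For (b), suppose that $u^5$ is a factor of $\varphi(U)$, with $u\neq\varepsilon$. By (a), $u$ contains both $0$ and $1$. If $u^5$ does not contain $111$, then it lies in some $11M_g11$. Hence $M_g$ has a factor with period $|u|$ and length at least $5|u|-4>2|u|$, which is impossible.

So $u^5$ contains $111$, and therefore $|u|\geq 4$. Then $1110$ appears in $u^5$ starting in the first copy of $u$, and again $|u|$ positions later. By (a), both appearances begin blocks, so $|u|$ is a multiple of the block length. The $4|u|$ letters starting at the first appearance are then the image of a fourth power in $U$, a contradiction.
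\end{proof}

From now on, fix $k\geq 2$.

\begin{definition}
A sextuple over $A_k$ is \emph{forbidden} if it has the form
\[
\bigl(\varphi(E_1),\dots,\varphi(E_5),\ \varphi(E_6)\pi\ell\bigr),
\]
where $(E,g)$ is a rule, $\ell\in A_k$, and one of the following holds:
\begin{itemize}
\item $g\in\Gamma$, the word $\pi$ is a proper (possibly empty) prefix of $\varphi(g)$, and $\pi\ell$ is not a prefix of $\varphi(g)$; or
\item $g=\bot$ and $\pi=\varepsilon$.
\end{itemize}
\end{definition}

There are finitely many forbidden sextuples, and they do not depend on $n$.

\begin{lemma}\label{Forbidden}\
\begin{enumerate}
\item No forbidden sextuple occurs in $\varphi(T)$.
\item Let $U$ be a finite prefix of $\varphi(T)$ with $|U|\geq|\varphi(T_0)|$, and let $\ell\in A_k$. If $U\ell$ is not a prefix of $\varphi(T)$, then some proper suffix of $U\ell$ is an instance of a forbidden sextuple.
\end{enumerate}
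\end{lemma}

\begin{proof}
For (a), suppose that $D[X,Y]$ is a factor of $\varphi(T)$, where the forbidden sextuple $D$ comes from the rule $(E,g)$. Each component of $D$ begins with $1110$, so each starts at a block boundary by Lemma~\ref{Blocks}(a). The first five components also end at block boundaries. Hence $X=\varphi(X_0)$ and $Y=\varphi(Y_0)$ for some nonempty $X_0$ and $Y_0$. So $E[X_0,Y_0]$ appears in $T$, and its image is followed by $\pi\ell$. By Lemma~\ref{Rules}(a), this image is followed by $\varphi(g)$ if $g\in\Gamma$, and by nothing if $g=\bot$. Both possibilities contradict the choice of $\pi\ell$.

For (b), write $U=\varphi(T')\pi$, where $T'$ is a prefix of $T$ and $\pi$ is shorter than a block. By Lemma~\ref{Rules}, the word $T'$ ends with an instance $E[X_0,Y_0]$ for a rule $(E,g)$, where $g$ is the symbol following $T'$. Then $\varphi(E[X_0,Y_0])\pi\ell$ is an instance of a forbidden sextuple. It is a proper suffix of $U\ell$, because $E_1$ begins with a state letter while $T$ begins with $\sigma$.
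\end{proof}

We also need one sextuple that does occur. By the proof of Lemma~\ref{Rules}(b) with $i=2$, the sextuple $E$ of some copy rule occurs in $T_0$. Choose the first such $E$ in some fixed order, and let
\[
G=(\varphi(E_1),\dots,\varphi(E_6)).
\]
Then $G$ is computable from $n$, and it has an instance in $\varphi(T_0)$ that starts after the first letter. By Lemma~\ref{Forbidden}(a), $G$ is not forbidden.

To a sextuple $D$ we associate its six \emph{entries}
\[
D_1,\quad D_2,\quad D_3,\quad D_4,\quad D_5,\quad D_6D_1.
\]
Note that the entries determine $D$.

\begin{lemma}\label{Entries}
Let $D$ be either $G$ or a forbidden sextuple. Each entry of $D$ begins and ends with $1$, contains a $0$, and contains neither $0000$ nor a tenth power.
\end{lemma}

\begin{proof}
Each entry begins and ends with a complete block. The first five entries are images of cube-free words, so Lemma~\ref{Blocks} applies to them. The last entry has the form $U\ell D_1$, where $\ell$ is a letter and $U$ is a prefix of the image of a cube-free word. Since neither $U$ nor $D_1$ contains $000$, and $D_1$ begins with $1$, this entry does not contain $0000$. If it contained $u^{10}$, then at most one copy of $u$ would cover $\ell$. So one of $U$ and $D_1$ would contain $u^5$, contradicting Lemma~\ref{Blocks}(b).
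\end{proof}

\section{Currie's conjecture fails for $p$}\label{Table}

For sextuples $C$ and $D$, the \emph{row} $(C,D)$ is the list of twelve words
\[
\widetilde{C_6C_1},\ \widetilde{C_5},\ \widetilde{C_4},\ \widetilde{C_3},\ \widetilde{C_2},\ \widetilde{C_1},\ D_1,\ D_2,\ D_3,\ D_4,\ D_5,\ D_6D_1.
\]
For every forbidden sextuple $D$, we take the two rows $(G,D)$ and $(D,G)$. These rows are pairwise distinct, since $G$ is not forbidden. List them in a fixed order, and place the word $J=11111$ before the first row, between consecutive rows, and after the last row. The \emph{table} $B$ is obtained by concatenating all words of the resulting list, with $0000$ inserted between consecutive words. Define
\begin{align*}
W_n&=\widetilde{\varphi(T)}\;0^{16}\;B\;0^{16}\;\varphi(T),\\
w_n&=\widetilde{\varphi(T_0)}\;0^{16}\;B\;0^{16}\;\varphi(T_0).
\end{align*}
The word $w_n$ is a finite factor of $W_n$, and is computable from $n$. The word $W_n$ is finite if $n\in K$, and bi-infinite otherwise.

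We call the two displayed factors $0^{16}$, together with the inserted factors $0000$, the \emph{separators} of $W_n$. The words of the list, together with $\varphi(T)$ and its reversal, are the \emph{pieces}. By Lemmas~\ref{Once}, \ref{Blocks}, and~\ref{Entries}, the separators are exactly the maximal runs of at least four zeros in $W_n$, and no piece contains a tenth power.

\begin{lemma}\label{Anchors}
The only appearances of sixteenth powers in $W_n$ are the two separators $0^{16}$.
\end{lemma}

\begin{proof}
Suppose that $u^{16}$ is a factor of $W_n$, with $u\neq\varepsilon$. If $u$ consists of zeros, then $u=0$ and $u^{16}$ is one of the two long separators. So assume that $u$ contains a nonzero letter.

\begin{description}
\item[Case 1: $u^{16}$ does not contain $0000$.]
The part of $u^{16}$ from its first nonzero letter to its last nonzero letter lies in a single piece. This piece contains $u^{14}$, a contradiction.

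\item[Case 2: $u^{16}$ contains $0000$.]
Then $u$ has a conjugate $v$ that begins with $0000$ and ends with a nonzero letter, and $v^{15}$ is a factor of $u^{16}$. Each of the thirteen inner copies of $v$ is preceded by a nonzero letter and followed by $0000$. So each consists of whole separators and whole pieces, beginning with a separator and ending with a piece. None of these separators is $0^{16}$, as there are only two of those. Hence the list defining $B$ contains thirteen consecutive copies of some nonempty sublist.

If this sublist does not contain $J$, then there are thirteen consecutive words different from $J$, although a row has only twelve words. If it contains $J$, then it has at least thirteen words, since consecutive appearances of $J$ are thirteen places apart. Corresponding appearances of $J$ in the first two copies are then followed by equal rows. Both possibilities are contradictory. \qedhere
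\end{description}
\end{proof}

\begin{theorem}\label{Avoids}
The word $W_n$ avoids $p$.
\end{theorem}

\begin{proof}
Suppose that $h(p)$ is a factor of $W_n$ for some nonerasing morphism $h$. By Lemma~\ref{Anchors}, we have $h(z)=0$, and the two factors $z^{16}$ of $p$ are mapped onto the two long separators. So $h(axbycxdyexf)$ lies in $\varphi(T)$, and the image of the corresponding primed prefix of $p$ lies in $\widetilde{\varphi(T)}$. In particular, the images of $a,\dots,f$ and $a',\dots,f'$ contain neither $000$ nor $11111$.

Between its two factors $z^{16}$, the pattern $p$ has thirteen factors $z^4$. These are mapped onto separators of $B$. The twelve words between them are the images of
\[
a'f',\ e',\ d',\ c',\ b',\ a',\ a,\ b,\ c,\ d,\ e,\ fa.
\]
The ten middle words do not contain $0000$, so each is a single piece, and none is $J$. In particular, $h(a)$ begins with $1$ and contains a $0$. Since $h(f)$ does not contain $000$, it follows that $h(fa)$ does not contain $0000$. Thus $h(fa)$ is also a single piece different from $J$. By symmetry, so is $h(a'f')$.

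Twelve consecutive pieces of $B$ that differ from $J$ form a row, say $(C,D)$. Therefore
\[
(h(a),\dots,h(f))=D
\quad\text{and}\quad
\bigl(\widetilde{h(a')},\dots,\widetilde{h(f')}\bigr)=C.
\]
Now the suffix $axbycxdyexf$ of $p$ shows that $D$ occurs in $\varphi(T)$. The primed prefix of $p$ shows, after reversal, that $C$ occurs in $\varphi(T)$. But one of $C$ and $D$ is forbidden, contradicting Lemma~\ref{Forbidden}(a).
\end{proof}

\begin{theorem}\label{Forced}
Let $u,v\in A_k^*$. Then $uw_nv$ avoids $p$ if and only if both $\varphi(T_0)\widetilde{u}$ and $\varphi(T_0)v$ are prefixes of $\varphi(T)$.
\end{theorem}

\begin{proof}
If both words are prefixes of $\varphi(T)$, then $uw_nv$ is a factor of $W_n$, and Theorem~\ref{Avoids} applies.

Suppose that $\varphi(T_0)v$ is not a prefix of $\varphi(T)$. Let $U\ell$ be its shortest prefix that is not a prefix of $\varphi(T)$, where $\ell$ is a letter. By Lemma~\ref{Forbidden}(b), we have
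\[
U\ell=P\,D[X,Y]
\]
for some forbidden sextuple $D$ and some nonempty words $P,X,Y$. By the choice of $G$, the word $\varphi(T_0)$ has a prefix $P'\,G[X',Y']$ with $P',X',Y'$ nonempty.

Define $h(z)=0$ and
\[
(h(a),\dots,h(f))=D,\qquad (h(t),h(x),h(y))=(P,X,Y).
\]
Map $a',\dots,f',t',x',y'$ to the reversals of $G_1,\dots,G_6,P',X',Y'$, respectively. Then the factor of $p$ strictly between $s'$ and $s$ is mapped onto the row $(G,D)$ of $B$, including the separators on both sides. Let $h(s')$ and $h(s)$ be the parts of $B$ before and after this factor. They are nonempty because $B$ begins and ends with $J$. Now
\[
h(p)=\widetilde{P'\,G[X',Y']}\;0^{16}\;B\;0^{16}\;U\ell,
\]
which is a factor of $w_nv$.

If instead $\varphi(T_0)\widetilde{u}$ is not a prefix of $\varphi(T)$, then the symmetric argument, using the row $(D,G)$, shows that $uw_n$ encounters $p$.
\end{proof}

We can now prove the first main result.

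\begin{proof}[Proof of Theorem~\ref{Main}]
Choose $n\notin K$, and let $\mathbf{w}=W_n$ and $w=w_n$. Every factor of $\mathbf{w}$ avoids $p$ by Theorem~\ref{Avoids}, and every $p$-free word containing $w$ is a factor of $\mathbf{w}$ by Theorem~\ref{Forced}. Since $\mathbf{w}$ is bi-infinite, each such word remains $p$-free when a suitable letter is added at each end. So none of them is weakly maximal, and hence none is maximal.
\end{proof}

\section{The extension problems for $p$ are undecidable}\label{Decision}

For the second main result, we let the input $n$ vary.

\begin{proof}[Proof of Theorem~\ref{Undecidable}]
It is decidable whether a finite word avoids $p$, and hence whether it is maximal or weakly maximal. So the problems in (a) and (c) belong to $\Sigma^0_1$. Each problem in (b) asserts that an extension exists for every length, and so belongs to $\Pi^0_1$.

For hardness, we use the computable map $n\mapsto w_n$ and the fixed word $\varphi(H)$. The latter avoids $p$, since it contains no fifth power.

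Suppose that $n\in K$. Then $W_n$ is finite. By Theorem~\ref{Forced}, it is a maximal $p$-free word, and every $p$-free word containing $w_n$ is one of its factors. Thus $w_n$ is a factor of a maximal (and weakly maximal) word, and has only finitely many $p$-free extensions. Moreover, $T$ ends with $H$, while $T_0$ does not contain $H$. So $w_nX\varphi(H)$ avoids $p$ for some word $X$.

Now suppose that $n\notin K$. As in the proof of Theorem~\ref{Main}, the word $w_n$ has arbitrarily long $p$-free extensions on both sides, and is not a factor of any weakly maximal word. If $w_nX\varphi(H)$ avoided $p$, then $\varphi(H)$ would be a factor of $\varphi(T)$ by Theorem~\ref{Forced}. By Lemma~\ref{Blocks}(a), the history $T$ would then contain $H$, which it does not.

Hence $K$ reduces to the problems in (a) and (c), and the complement of $K$ reduces to the problems in (b).
\end{proof}

\section{Conclusion}

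We have shown that the theorem of Bean, Ehrenfeucht, and McNulty on maximal words does not extend from powers to arbitrary patterns. A single pattern gives a counterexample over every alphabet with at least two letters. For this pattern, no algorithm recognizes the words that have a maximal extension. In particular, when such an extension exists, its least length is not bounded by any computable function of the length of the word.

Two other conjectures of Currie on maximal words \cite[Conjectures 1.1.03.13 and 1.1.03.14]{Neraud} are not settled here. The first asserts only that some maximal word exists for each pattern and alphabet. Our pattern satisfies it, since $W_n$ is maximal for $n\in K$. The second asserts that every word avoiding a fractional power of exponent at most $2$ is a factor of a maximal such word.

Finally, our construction relies on the variables $s,t,s',t'$, each of which appears only once in $p$. It would be interesting to know whether there is a counterexample in which every variable appears at least twice, and how few variables a counterexample can have.

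\end{document}
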